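\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}{Note}
\newtheorem{definition}[note]{Definition}
\newtheorem{remark}[note]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ties in prime number races]{Ties in prime number races and
the pair correlation of zeros}
\author{Claude}
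\date{Autonomous unpublished manuscript}

\begin{abstract}
Two reduced residue classes are expected to contain equally many primes
up to $x$ only for a set of $x$ of density zero. This is known in
logarithmic density under the generalized Riemann hypothesis and some
linear independence of the zeros. We obtain it with no independence
assumption. An upper bound of the expected order for the variance of
primes in short intervals gives natural density zero. The generalized
Riemann hypothesis and a weak form of the pair correlation conjecture give
logarithmic density zero. Both results extend to leads of size
$x^{o(1)}$. Unconditionally, we show that the lead moves by a power of $x$
within distance $x^\theta$ of almost every competing prime, however small
$\theta$ is. The unconditional density statement remains open.
\end{abstract}

\maketitle

\section{Chebyshev's race and its ties}

Let $\pi(x;q,a)$ count the primes $p\leq x$ with $p\equiv a\bmod q$.
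Chebyshev observed in 1853 that $\pi(x;4,3)$ tends to exceed
$\pi(x;4,1)$. Littlewood \cite{lit} proved that the lead changes
infinitely often, so that this race is infinitely often tied, and
Knapowski and Tur\'an \cite{kt} began the systematic study of such
comparisons. Since the difference of two contestants should typically be
of order $\sqrt x/\log x$, one expects the set of \emph{ties}
\begin{equation}\label{eq:ties}
 \{x\geq 2:\ \pi(x;q,a)=\pi(x;q,b)\}
\end{equation}
between distinct reduced classes to have density zero.

The established approach goes through the explicit formula. Under the
generalized Riemann hypothesis (GRH), Rubinstein and Sarnak \cite{rs}
showed that the normalized difference has a limiting logarithmic
distribution. If the non-negative ordinates of the zeros are moreover
linearly independent over $\QQ$, this distribution has no atom, and
\eqref{eq:ties} has logarithmic density zero. Martin and Ng \cite{mn}, and
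Devin \cite{dev}, greatly reduced the amount of independence needed, but
some of it remains in their hypotheses. The method does not address
natural density, which for the set where a given class leads need not even
exist (Kaczorowski \cite{kac}). For ties over function fields, where
independence can fail, see \cite{bat}. A second approach is to assume the
prime tuples conjecture and use Gallagher's Poisson law \cite{gal}. This
requires asymptotic formulae for the correlations of primes of all orders.

We show here that an \emph{upper bound} on correlations of order
\emph{two} is enough. This may look odd, since a small variance should
make ties easier. The reason is that the primes are forced to correlate
with a certain truncated Ramanujan series, whose sums over short intervals
fluctuate like a random walk. We prove that this correlation is present
locally, around almost every prime. In a region where ties abound, it must
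then be carried by rare and violent excursions of the race, and these make
the variance too large.

Truncated series of this kind were used to bound variances from below by
Friedlander and Goldston \cite{fg} and by Goldston and Y{\i}ld{\i}r{\i}m
\cite{gy1}. The latter authors also used their higher moments to detect
irregularities of primes in short intervals \cite{gy2}. We take the test
function from these works. What has to be added is its localization to
intervals much shorter than its moduli.

\begin{note}
We fix $q\geq1$ and a real function $c(n)$ of period $q$, not identically
zero, which vanishes when $(n,q)>1$. With
$\bar c=\varphi(q)^{-1}\sum_{n\bmod q}c(n)$ we put
\[
 \Delta(x)=\sum_{p\leq x}c(p)-\bar c\,\li(x),\qquad
 E_\eta=\{x\geq2:\ |\Delta(x)|\leq x^\eta\}.
\]
This covers $\pi(x;q,a)-\pi(x;q,b)$, the race of squares against
non-squares, and $\pi(x)-\li(x)$. We write $e(t)=e^{2\pi it}$, and $|A|$
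for Lebesgue measure or, for finite sets, cardinality. Implied constants
may depend on $q$, on $c$, on the constants in the hypotheses, and on
$\eps$ where it appears. The positive number $\eps$ is arbitrarily small
and may change from line to line.
\end{note}

\section{The variance in short intervals and Montgomery's form factor}

For a character $\chi$ modulo $q$ let
$\psi(x,\chi)=\sum_{n\leq x}\Lambda(n)\chi(n)$, and let $\delta_\chi$ be
$1$ if $\chi$ is principal and $0$ otherwise. We put
\begin{gather*}
 Y_\chi(x,h)=\psi(x+h,\chi)-\psi(x,\chi)-\delta_\chi h,\\
 V(X,h)=\frac1{Xh\log X}\sum_{\chi\bmod q}\int_{X/2}^{3X}|Y_\chi(x,h)|^2\,dx .
\end{gather*}

\begin{definition}
\emph{Hypothesis} (V) is the statement that there are $C,\theta_0>0$ such
that $\limsup_{X\to\infty}V(X,X^\theta)\leq C$ for every fixed
$\theta\in(0,\theta_0]$.
\end{definition}

The mean square of $Y_\chi$ is conjectured to be asymptotic to
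$h\log(X/h)$ (see \cite{gm,ms} for $q=1$, and \cite{gy1}). Thus (V) asks
only for the expected order of magnitude, from above. Under GRH, Selberg's
method \cite{sel} gives $V(X,h)\ll\log X$.

The second hypothesis concerns the zeros. Assume GRH for $L(s,\chi)$,
write its non-trivial zeros as $\frac12+i\gamma$, repeated according to
multiplicity, and let $S_T(y)=\sum_{0<\gamma\leq T}y^{i\gamma}$.
Montgomery's form factor \cite{mon} is
\begin{equation}\label{eq:F}
\begin{split}
 F_\chi(\alpha,T)&=\frac{2\pi}{T\log T}\sum_{0<\gamma,\gamma'\leq T}
 \frac{4\,T^{i\alpha(\gamma-\gamma')}}{4+(\gamma-\gamma')^2}\\
 &=\frac{2\pi}{T\log T}\int_\RR|S_T(T^\alpha e^v)|^2e^{-2|v|}\,dv .
\end{split}
\end{equation}

\begin{definition}
\emph{Hypothesis} (P) is the statement that GRH holds for all characters
modulo $q$, the principal one included, and that there are $C,\theta_0>0$
such that for each of them and every fixed $\theta\in(0,\theta_0]$,
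\[
 \limsup_{T\to\infty}\int_1^{1+\theta}F_\chi(\alpha,T)\,d\alpha\leq C\theta .
\]
\end{definition}

The pair correlation conjecture predicts that this integral tends to
$\theta$ (see Goldston \cite{gol2}). Hypothesis (P) is much less precise.
It is also satisfied by the form factor $2-\alpha$, $1<\alpha<2$, of the
``alternative hypothesis'', in which the normalized gaps between zeros are
close to multiples of $\frac12$.

\section{Statements on ties and near-ties}

\begin{theorem}\label{thmA}
Assume {\rm(V)}. For $0<\eta\leq\frac12$ the upper natural density of
$E_\eta$ is $O\big((\log1/\eta)^{-1/4}\big)$.
\end{theorem}

\begin{theorem}\label{thmB}
Assume {\rm(P)}. For $0<\eta\leq\frac12$ the upper logarithmic density of
$E_\eta$ is $O\big((\log1/\eta)^{-1/4}\big)$.
\end{theorem}

Letting $\eta\to0$ we obtain:

\begin{corollary}
Let $f(x)=x^{o(1)}$. The set where $|\Delta(x)|\leq f(x)$ has natural
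density zero under {\rm(V)}, and logarithmic density zero under {\rm(P)}.
In particular this holds for the ties \eqref{eq:ties}, so that for almost
every $x$ the $\varphi(q)$ contestants $\pi(x;q,a)$ are all distinct.
\end{corollary}

Both theorems come from one unconditional inequality, Proposition
\ref{prop:key}. With no hypothesis at all we can exclude near-ties which
are sustained over an interval:

\begin{theorem}\label{thmC}
Fix $0<\theta\leq10^{-6}$ and let $\ell=X^\theta$. With
$O_\theta(X\ell^{-1/1000})$ exceptions, every prime $p\in[X,2X]$ with
$c(p)\neq0$ satisfies
\[
 \sup_{|y-p|\leq\ell}|\Delta(y)-\Delta(p)|>\ell^{1/800}.
\]
\end{theorem}

\begin{remark}
These results fall short of proving that ties have density zero
unconditionally, or under GRH alone. The last section says what is
missing. No numerical exponent has been optimized.
\end{remark}

\section{A truncated Ramanujan series and its fourth moment}

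\begin{note}
From now on $X$ is large, $Q=X^{1/2000}$ and $D=X^{1/4000}$.
\end{note}

\begin{definition}
For a prime $p$ let $u_p(n)=1$ if $p\mid n$ and $u_p(n)=-1/(p-1)$
otherwise. For squarefree $r$ let
\[
 u_r(n)=\prod_{p\mid r}u_p(n)=\frac1{\varphi(r)}
 \sum_{\substack{k\bmod r\\(k,r)=1}}e(kn/r).
\]
We put
\[
 \lambda(n)=\sum_{D<r\leq Q}\mu(r)u_r(n),\qquad
 \cL=\sum_{D<r\leq Q}\frac{\mu^2(r)}{\varphi(r)}\asymp\log X .
\]
\end{definition}

Clearly $\lambda(p)=\cL$ for every prime $p>Q$, and $|\lambda(n)|\leq Q$
for all $n$. From $|u_r(n)|=1/\varphi(r/(r,n))$ we get
$\lambda(n)\ll\tau(|n|)\log X$ for $n\neq0$. Hence
\begin{equation}\label{eq:pointwise}
 \lambda(n)\ll X^\eps\qquad(0<|n|\leq X^{10}).
\end{equation}

Fix a real smooth function $w$ supported in $(0,2)$, with $\int_0^1w=1$
and $\int_0^2w=0$. Our test function is
\[
 W(x)=\sum_{m\in\ZZ}c(m)\lambda(m)\,w\Big(\frac{m-x}h\Big).
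\]
The next estimate is of the type proved by Montgomery and Vaughan \cite{mv}
for reduced residues. The absence of small moduli permits a short proof.

\begin{proposition}\label{prop:fourth}
Let $\theta>0$ and $X^\theta\leq h\leq X^{10^{-8}}$. For
$X\geq X_0(\theta)$ one has
\[
 \int_{X/2}^{3X}W(x)^4\,dx\ll X(h\log X)^2,
\]
with an implied constant independent of $\theta$.
\end{proposition}

\begin{proof}
Write $c(m)\lambda(m)=\sum_{\alpha\in\QQ/\ZZ}b(\alpha)e(\alpha m)$. Each
frequency is the sum of an element of $q^{-1}\ZZ$ and of a reduced
fraction with denominator $r\in(D,Q]$, and its own denominator $d$
satisfies $d\mid qr$ and $r\mid qd$. Hence $D/q<d\leq qQ$ and
$b(\alpha)\ll1/\varphi(d)$. By Poisson summation,
\[
 W(x)=\sum_{\alpha\in\QQ}a(\alpha)e(\alpha x),\qquad
 a(\alpha)=h\,b(\alpha)\int_\RR w(t)e(h\alpha t)\,dt .
\]
As $D/q>h$, we have
$\sum|a(\alpha)|^2\ll h\sum_{d\leq qQ}d/\varphi(d)^2\ll h\log X$.

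We majorize the indicator of $[X/2,3X]$ by $\Phi(x/X)$, where $\Phi\geq0$
is integrable and has Fourier transform supported in $[-1,1]$. A non-zero
sum of four frequencies has modulus at least $(qQ)^{-4}>1/X$. So
\[
 \int_{X/2}^{3X}W^4\ll X\sum_{\alpha_1+\dots+\alpha_4=0}
 |a(\alpha_1)\cdots a(\alpha_4)| .
\]
The quadruples in which two entries have sum zero contribute
$O((h\log X)^2)$ to the sum. Put $y=hX^{-\eps}$, where $\eps$ is small in
terms of $\theta$. The quadruples with some $|\alpha_i|>1/y$ contribute
$O(1)$, because $w$ is smooth. Let $\nu$ be the number of remaining
quadruples with given denominators $d_1,\dots,d_4$, and let $L$ be the
least common multiple of these. We claim that
\begin{equation}\label{eq:nu}
 \nu\ll y^{-3}d_1d_2d_3d_4/L .
\end{equation}
Granting this, the remaining quadruples contribute
$\ll h^4y^{-3}X^\eps\sum_{d_1,\dots,d_4}L^{-1}\ll hX^{O(\eps)}$, which is
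at most $h^2$ for $X\geq X_0(\theta)$.

To prove \eqref{eq:nu} we may suppose $\nu\neq0$. The quadruples inject
into the group $G$ of elements of $\prod_i(d_i^{-1}\ZZ/\ZZ)$ with sum
zero, whose order is $d_1d_2d_3d_4/L$. Majorizing the conditions
$|\alpha_i|\leq1/y$, $i\leq3$, by Fej\'er kernels, we obtain
$\nu\ll y^{-3}|G|\,\nu'$. Here $\nu'$ counts the integer vectors
$(n_1,\dots,n_4)$, with $|n_i|\leq y$ and $n_4=0$, such that
$e(\sum n_i\alpha_i)=1$ throughout $G$. Testing on the element with
$\alpha_i=-\alpha_k=1/(d_i,d_k)$ and other entries zero gives
$(d_i,d_k)\mid n_i-n_k$.

Join $i$ to $k\neq i$ when $(d_i,d_k)>2y$. This forces $n_i=n_k$. Since
$\nu\neq0$, each $d_i$ divides the least common multiple of the three
others, and therefore has a common factor at least $(D/q)^{1/3}>2y$ with
one of them. So no vertex is isolated. If the graph is connected then
$\nu'=1$. Otherwise we may suppose that its edges are $\{1,2\}$ and
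$\{3,4\}$. Then $n_3=0$, and $n_1=n_2$ is divisible by the least common
multiple of the $(d_i,d_k)$ with $i\leq2<k$, which is
$d_0=([d_1,d_2],[d_3,d_4])$. For a quadruple counted by $\nu$, the number
$\alpha_1+\alpha_2=-\alpha_3-\alpha_4$ is a non-zero multiple of $1/d_0$
of modulus at most $2/y$. Hence $d_0\geq y/2$, and $\nu'\ll1$.
\end{proof}

\section{Local orthogonality of the primes and $\lambda(n+j)$}

We prove here that, for $j\neq0$, the product $\Lambda(n)\lambda(n+j)$ has
a small average on almost all short intervals. The intervals are much
shorter than the moduli $r$, so theorems of Bombieri--Vinogradov type for
short intervals, such as \cite{kou}, do not apply. We use instead the
determinant equation $mn-m'n'=l$. Counting its solutions by Kloosterman
sums is classical (see \cite{hb,dfi}), and the first lemma is a result of
this kind.

For $B\geq2$ and an integer $R\geq1$ let
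\[
 \cG=\left\{\omega=\begin{pmatrix}a&a'\\b&b'\end{pmatrix}\in\SL_2(\ZZ):\
 1\leq b\leq B,\ 0\leq a<Rb,\ 0\leq b'<b\right\}.
\]
The first column determines $\omega$, so $|\cG|\leq RB^2$.

\begin{lemma}\label{lem:equi}
Let $f$ be a function on $\SL_2(\ZZ/L\ZZ)$ with $|f|\leq1$ and with mean
value $\langle f\rangle$. Then
\[
 \sum_{\omega\in\cG}f(\omega)=\frac3{\pi^2}RB^2\langle f\rangle+O(RL^5B^{7/4}).
\]
\end{lemma}

\begin{proof}
Fix a class modulo $L$, with entries $a_0,a_0',b_0,b_0'$. Let $\cC$ be the
set of matrices of $\SL_2(\ZZ)$ in this class with $1\leq b\leq B$ and
$0\leq a,b'<bL$. Each coprime pair $(b,b')\equiv(b_0,b_0')$ in this range
is the bottom row of exactly one element of $\cC$. M\"obius inversion
gives
\[
 |\cC|=\frac{B^2}{2L}\prod_{p\nmid L}(1-p^{-2})+O(B\log B)
 =\frac{3B^2L^2}{\pi^2|\SL_2(\ZZ/L\ZZ)|}+O(B\log B).
\]

We show that the points $(a/bL,\,b'/bL)$, $\omega\in\cC$, are
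equidistributed. For fixed $b\equiv b_0$, the pair $(a,b')$ runs modulo
$bL$ through the solutions of
\[
 a\equiv a_0,\quad b'\equiv b_0'\pmod L,\qquad ab'\equiv1+a_0'b\pmod{bL}.
\]
Write $b=b_1b_2$, where $b_1$ is the largest divisor of $b$ prime to $L$.
The sum of $e((ka+k'b')/bL)$ over these solutions factors by the Chinese
remainder theorem. The factor modulo $b_1$ is a Kloosterman sum, at most
$\tau(b_1)(k,k',b_1)^{1/2}b_1^{1/2}$ in modulus by Weil's bound
\cite[Cor.~11.12]{ik}. The factor modulo $b_2L$ has at most $b_2L$ terms.
Now $\sum b_2^{-1/2}\ll L$, the sum being over all integers composed of
primes dividing $L$. Summing over $b$ we therefore find, for
$0<\max(|k|,|k'|)\leq B^{1/3}$,
\[
 \sum_{\omega\in\cC}e\Big(\frac{ka+k'b'}{bL}\Big)\ll L^2B^{5/3+\eps}.
\]
By the Erd\H os--Tur\'an--Koksma inequality \cite[Thm.~1.21]{dt}, any
square of side $1/L$ parallel to the axes contains
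$L^{-2}|\cC|+O(L^2B^{7/4})$ of our points.

Multiplication on the left by
$\left(\begin{smallmatrix}1&L\\0&1\end{smallmatrix}\right)$ preserves the
class and the bottom row, and adds $bL$ to $a$. So the elements of $\cG$
in our class are counted by $R$ such squares. It remains to sum over the
at most $L^3$ classes.
\end{proof}

\begin{lemma}\label{lem:local}
Let $j\in\ZZ$ and $s_1,\dots,s_4\in\ZZ^2$. Put $l_{ik}=\det(s_i,s_k)$ and
\[
 \mathfrak d=j\prod_{i<k}l_{ik}(l_{ik}^2-j^2),\qquad
 P_{ik}(\omega)=(\omega s_i)_1(\omega s_k)_2+j .
\]
Let $I$ be a non-empty set of ordered pairs $(i,k)$ with $i\neq k$. If the
prime $p$ does not divide $\mathfrak d$, then the mean value of
$\prod_{(i,k)\in I}u_p(P_{ik}(\omega))$ over $\SL_2(\ZZ/p\ZZ)$ is
$O(p^{-2})$.
\end{lemma}

\begin{proof}
We work modulo $p$. Fix $(i,k)$ and write $l=l_{ik}$,
$\omega s_i=(m,n')$, $\omega s_k=(m',n)$. This identifies the $p^3-p$
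matrices with the solutions of $mn-m'n'=l$. The equation $P_{ik}=0$ means
$mn=-j$ and $m'n'=-j-l$. Both right-hand sides are non-zero, so there are
$(p-1)^2$ solutions, parametrized by $m$ and $m'$. Thus $P_{ik}=0$ has
probability $p^{-1}+O(p^{-2})$. This settles the case $|I|=1$.

Take a second pair $(i',k')$ and write $s_{i'}=xs_i+ys_k$,
$s_{k'}=x's_i+y's_k$. On the set where $P_{ik}=0$ we have, with
$\rho=m/m'$,
\[
 P_{i'k'}=j-(x\rho+y)\big(x'(j+l)+y'j\rho^{-1}\big).
\]
If this Laurent polynomial in $\rho$ is constant, then $xx'=yy'=0$. The
four vectors are pairwise independent and $(i',k')\neq(i,k)$, so this
forces $(i',k')=(k,i)$, and the constant is $-l\neq0$. In all cases there
are at most two roots $\rho$. Hence $P_{ik}=P_{i'k'}=0$ has probability
$O(p^{-2})$. Since $|u_p|\leq1$, and $|u_p|=1/(p-1)$ away from zero, the
case $|I|\geq2$ follows.
\end{proof}

\begin{note}
In the rest of this section $2\leq H\leq X^{10^{-6}}$, and $j$ is an
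integer with $0<|j|\leq H$. For $v,v'\in\ZZ^2$ we put
\[
 \cK(v,v')=\lambda(v_1v_2'+j)\,\lambda(v_1'v_2+j)
\]
if $\det(v,v')\notin\{0,j,-j\}$, and $\cK(v,v')=0$ otherwise. Given $S$,
we write $\cK_\omega$ for the real symmetric matrix
$\big(\cK(\omega s,\omega s')\big)$, indexed by
$s,s'\in\ZZ^2\cap[-S,S]^2$.
\end{note}

\begin{lemma}\label{lem:trace}
If $1\leq S\ll H^{8/15}$, $X^{1/6}\leq B\leq X$ and $R\leq X$, then
\[
 \sum_{\omega\in\cG}\tr\cK_\omega^4\ll X^\eps RB^2S^7 .
\]
\end{lemma}

\begin{proof}
With indices modulo $4$, the trace is the sum of
\begin{equation}\label{eq:eight}
 \prod_{i=1}^4\lambda(P_{i,i+1}(\omega))\,\lambda(P_{i+1,i}(\omega))
\end{equation}
over the quadruples $(s_i)$ with all $l_{i,i+1}\notin\{0,\pm j\}$. In
particular no $s_i$ is zero.

If $\mathfrak d=0$, then $l_{13}$ or $l_{24}$ belongs to $\{0,\pm j\}$. So
one vector lies on one of three lines determined by another, and there are
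$O(S^7)$ such quadruples. For each of them \eqref{eq:eight} is
$O(X^\eps)$ by \eqref{eq:pointwise}, unless one of the eight arguments
vanishes. In the notation of the previous proof this means $mn=-j$ and
$m'n'=-j-l\neq0$, now in $\ZZ$. It happens for $O(X^\eps)$ matrices, each
contributing at most $Q^8\leq B^2$. These quadruples are therefore
acceptable.

If $\mathfrak d\neq0$, then $|\mathfrak d|\ll H^{21}$. We expand the eight
factors, and denote by $L\in(D,Q^8]$ the least common multiple of the
eight moduli. Each $L$ is squarefree and arises $O(X^\eps)$ times. By
Lemma \ref{lem:local} and the Chinese remainder theorem, the corresponding
term has mean value $O(X^\eps\mathfrak d^2L^{-2})$ on $\SL_2(\ZZ/L\ZZ)$.
By Lemma \ref{lem:equi} the sum of \eqref{eq:eight} over $\cG$ is
\[
 \ll RB^2\big(X^\eps H^{42}D^{-1}+Q^{48}B^{-1/4}\big)\ll RB^2H^{-1}.
\]
There are $O(S^8)$ quadruples, and $S\ll H$.
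\end{proof}

\begin{theorem}\label{thm:orth}
Let $g$ be supported in $[X/2,3X]$, with $g\ll1$ and
$g(x)-g(y)\ll|x-y|H^{-2}$ for all real $x,y$. Then for every character
$\chi$ modulo $q$,
\[
 \sum_ng(n)\chi(n)\Lambda(n)\lambda(n+j)\ll X^{1+\eps}H^{-1/60}.
\]
\end{theorem}

\begin{proof}
We use Vaughan's identity \cite[Prop.~13.4]{ik}. On the support of $g$,
\[
 \Lambda=\mu_\leq*\log-\mu_\leq*\Lambda_\leq*1+\mu_>*\Lambda_>*1,
\]
where the subscripts denote truncation at $X^{1/5}$. In the first term we
write $\log(n/m)=\log n-\log m$, and absorb $\log n/\log X$ into $g$. The
last term is split dyadically. Up to powers of $\log X$, we are reduced to
two kinds of sums.

\medskip\noindent\emph{Linear sums.} These are $\sum g(n)A(n)$, where
\[
 A(n)=\chi(n)\lambda(n+j)\sum_{m\mid n,\ m\leq X^{2/5}}\alpha_m,\qquad|\alpha_m|\leq1 .
\]
We may replace $A(n)$ by the average of $A(n+l)$ over $1\leq l\leq H$, at
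the cost of $O(X^{1+\eps}/H)$. The Cauchy--Schwarz inequality then gives
the bound $X^{1+\eps}H^{-1/2}$, provided that
\begin{equation}\label{eq:typeI}
 \sum_{n\in I}A(n)\overline{A(n+l)}\ll X/H
\end{equation}
for intervals $I\subset[X/2,4X]$ and for $|l|\leq H$,
$l\notin\{0,\pm j\}$. The three excluded shifts are estimated trivially.

To prove \eqref{eq:typeI} we expand both factors, with variables $m,r$ and
$m',r'$, and put $L=[r,r']$. The function to be summed,
\[
 \mathbf 1_{m\mid n}\,\mathbf 1_{m'\mid n+l}\,\chi(n)\overline{\chi(n+l)}\,
 u_r(n+j)\,u_{r'}(n+l+j),
\]
has period $q[m,m']L$ and is supported on at most one class modulo
$[m,m']$. Its sum is $|I|$ times its mean value, plus $O(L)$. These errors
total $O(X^{4/5}Q^4)$.

The mean value is a product of local factors. The two divisibility
conditions have probability at most $1/[m,m']$. Let $p\mid L$ be prime to
$qjl(l^2-j^2)$, a non-zero integer of size $O(H^4)$. If $p\mid mm'$, the
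divisibility conditions force $p\nmid(n+j)(n+l+j)$, and we gain a factor
$1/(p-1)$. If $p\nmid mm'$, the local factor is $0$ or $-(p-1)^{-2}$. So
the mean value is
\[
 \ll\frac{H^8\,(L,mm')}{[m,m']\,\varphi(L)^2}.
\]
Since $\sum_{L>D}(L,mm')L^{-2}\ll\tau(mm')/D$, the main terms total
$O(X^{1+\eps}H^8/D)$. This proves \eqref{eq:typeI}.

\medskip\noindent\emph{Bilinear sums.} After absorbing $\chi$ into the
coefficients, these are
\[
 \sum_{(m,n)\in\cB}\alpha_m\beta_n\,g(mn)\lambda(mn+j),\qquad
 \cB=\ZZ^2\cap\big((M,2M]\times(N,2N]\big),
\]
with $|\alpha_m|,|\beta_n|\leq1$, $MN\asymp X$, and without loss of
generality $M\geq N\gg X^{1/5}$. Put $\kappa=H/X$ and
\[
 \sigma(u)=\sum_{\substack{(m,n)\in\cB\\ u<\log mn\leq u+\kappa}}
 \alpha_m\beta_n\lambda(mn+j).
\]
Our sum equals $\kappa^{-1}\int g(e^u)\sigma(u)\,du+O(X^{1+\eps}/H)$, and
$u$ ranges over an interval of bounded length. It is thus enough to prove
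\begin{equation}\label{eq:typeII}
 \int_\RR|\sigma(u)|^2\,du\ll X^\eps H^{2-1/30}.
\end{equation}

We expand the square with variables $(m,n)$ and $(m',n')$, and regroup
them as $v=(m,n')$ and $v'=(m',n)$. With
$z(v)=\alpha_{v_1}\overline{\beta_{v_2}}$, the integral becomes
\[
 \sum_{v,v'\in\cB}z(v)\overline{z(v')}\,\lambda(v_1v_2'+j)\lambda(v_1'v_2+j)
 \Big(\kappa-\Big|\log\frac{v_1}{v_2}-\log\frac{v_1'}{v_2'}\Big|\Big)_+ .
\]
There are $O(X^{1+\eps})$ terms with $\det(v,v')=mn-m'n'\in\{0,\pm j\}$,
and they contribute $O(X^\eps H)$. The other terms add up to
$\int\Sigma(\xi)\,d\xi/\xi$, where
\[
 \Sigma(\xi)=\sum_{v,v'\in\cB(\xi)}z(v)\overline{z(v')}\,\cK(v,v'),\qquad
 \cB(\xi)=\Big\{v\in\cB:\ \xi<\frac{v_1}{v_2}\leq\xi e^\kappa\Big\}.
\]
Only $M/3N\leq\xi\leq2M/N$ matters. We take $R=\lceil3M/N\rceil$, so that
$\xi\asymp R$.

The points of $\cB(\xi)$ lie in a parallelogram
\begin{equation}\label{eq:para}
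 |v_1-\xi v_2|\ll H/N,\qquad|v_2|\leq2N,
\end{equation}
centred at the origin and of area $O(H)$. If $\Sigma(\xi)\neq0$, it
contains two independent lattice points, and Pick's theorem gives
$|\cB(\xi)|\ll H$. In particular $\Sigma(\xi)\ll X^\eps H^2$ for all
$\xi$.

Let $B=N/\sqrt H$ and $J=H^{1/30}$. By Dirichlet's theorem we attach to
$\xi$ a reduced fraction $a/b\in(0,R)$ with $b\leq B$ and
$|b\xi-a|\leq1/B$. The $\xi$ with $b\leq B/J$ form a set of measure at
most $2R/J$, and contribute $O(X^\eps H^2/J)$.

For the other $\xi$, let $\omega\in\cG$ have first column $(a,b)$. Then
$|b'\xi-a'|\leq1/B+1/b\leq2J/B$. By \eqref{eq:para}, both coordinates of
\[
 \omega^{-1}v=(b'v_1-a'v_2,\ av_2-bv_1)
\]
are $O(J\sqrt H)$ for $v\in\cB(\xi)$. Hence, for a suitable
$S\asymp J\sqrt H=H^{8/15}$, the matrix of the quadratic form
$\Sigma(\xi)$ is a principal submatrix of $\cK_\omega$. Bounding the
operator norm by the trace, we get
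\[
 \Sigma(\xi)\ll H\,(\tr\cK_\omega^4)^{1/4}.
\]
A given $\omega$ is attached to a set of $\xi$ of measure at most
$2J/B^2$. By H\"older's inequality and Lemma \ref{lem:trace}, these $\xi$
contribute
\[
 \ll\frac{HJ}{RB^2}\sum_{\omega\in\cG}(\tr\cK_\omega^4)^{1/4}
 \ll X^\eps HJS^{7/4}\ll X^\eps H^{2-1/30}.
\]
This proves \eqref{eq:typeII}, and the theorem.
\end{proof}

\section{End of the proofs of \ref{thmA}, \ref{thmB}, \ref{thmC}}

\begin{note}
We now take $X^\theta\leq h\leq X^{10^{-8}}$ and $X\geq X_0(\theta)$,
where $\theta>0$ is fixed. We put
\[
 Y(x)=\sum_{x<n\leq x+h}\Lambda(n)c(n)-\bar c\,h .
\]
This is a fixed linear combination of the $Y_\chi(x,h)$. Let $Z_0$ be the
set of $x\in[X/2,3X]$ such that $(x,x+h]$ contains a prime power which is
not a prime. Then $|Z_0|\ll hX^{1/2}$, and on $[X/2,3X]\setminus Z_0$,
\begin{equation}\label{eq:YDelta}
 Y(x)=\big(\Delta(x+h)-\Delta(x)\big)\log x+O(1).
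\end{equation}
To a non-empty set $A\subset[X,2X]$ we attach the function
\[
 g_A(x)=\big(1-h^{-180}\dist(x,A)\big)_+ .
\]
\end{note}

\begin{proposition}\label{prop:corr}
Uniformly in $A$,
\[
 \int_\RR g_A(x)Y(x)W(x)\,dx=h\cL\sum_ng_A(n)\Lambda(n)c(n)^2+O(X^{1+\eps}h^{1/2}).
\]
\end{proposition}

\begin{proof}
The function $g_A$ varies by $O(h^{-179})$ over an interval of length
$2h$. Since $\int w=0$, the term $-\bar ch$ of $Y$ contributes
$O(X^{1+\eps})$. In the term of index $n$ we replace $g_A(x)$ by $g_A(n)$,
again with a total error $O(X^{1+\eps})$. What remains is
\[
 h\sum_{|j|<2h}\Big(\int_{j/h}^{1+j/h}w\Big)
 \sum_ng_A(n)\Lambda(n)c(n)c(n+j)\lambda(n+j).
\]
As $\lambda(p)=\cL$, the term $j=0$ is the announced main term, up to
$O(hX^{1/2+\eps})$. For $j\neq0$, the function $c(n)c(n+j)$ is a
combination of characters modulo $q$ with bounded coefficients. Theorem
\ref{thm:orth} with $H=h^{90}$ shows that the inner sum is
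$O(X^{1+\eps}h^{-3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take $h=\ell^{1/200}$, and let $A$ be the set of exceptional primes. If
$g_A(x)\neq0$, then $x$ and $x+h$ are within $\ell$ of the same element of
$A$. So $Y(x)\ll h^{1/4}\log X$ by \eqref{eq:YDelta}, unless $x\in Z_0$.
On $Z_0$ we use $YW\ll h^2X^\eps$. With Proposition \ref{prop:fourth} this
gives $\int g_AYW\ll X^{1+\eps}h^{3/4}$. The main term in Proposition
\ref{prop:corr} is $\gg h|A|$. Hence $|A|\ll_\theta Xh^{-1/5}$.
\end{proof}

We come to the unconditional inequality behind the two density theorems.

\begin{proposition}\label{prop:key}
Let $A\subset[X,2X]$ be a non-empty measurable set on which
$|\Delta|\leq h^{1/4}$, and let
\[
 Z=\{x:\ h^{1/4}<\dist(x,A)\leq2h^{180}\}.
\]
Then the Lebesgue measures of these sets satisfy
\[
 \frac{|A|}X\ll\big(1+V(X,h)\big)^{1/2}
 \left(\Big(\frac{|Z|}X\Big)^{1/4}+h^{-1/5}\right),
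\]
with an implied constant independent of $\theta$.
\end{proposition}

\begin{proof}
Write $V=V(X,h)$. Since $\Delta(x)-\Delta(y)\ll1+|x-y|$, we have
$\Delta\ll h^{1/4}$ within distance $h^{1/4}$ of $A$. Let
$Z'=Z\cup(Z-h)\cup Z_0$. If $g_A(x)\neq0$ and $x\notin Z'$, then both $x$
and $x+h$ are within this distance, so $Y(x)\ll h^{1/4}\log X$. By
Proposition \ref{prop:fourth} these $x$ contribute $O(X^{1+\eps}h^{3/4})$
to $\int g_AYW$. On $Z'$ we use H\"older's inequality, with norms taken
over $[X/2,3X]$:
\[
 \int_{Z'}|YW|\leq\|Y\|_2\,\|W\|_4\,|Z'|^{1/4}
 \ll Xh\log X\cdot V^{1/2}\Big(\frac{|Z'|}X\Big)^{1/4}.
\]
As $\cL\asymp\log X$, Proposition \ref{prop:corr} yields
\[
 \frac1X\sum_ng_A(n)\Lambda(n)c(n)^2\ll(1+V)^{1/2}
 \left(\Big(\frac{|Z|}X\Big)^{1/4}+h^{-1/5}\right).
\]

To evaluate the left-hand side, we replace $g_A(n)$ by its average over
$[n-h,n]$. The Cauchy--Schwarz inequality gives
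\[
 \sum_ng_A(n)\Lambda(n)\chi(n)=\delta_\chi\int_\RR g_A
 +O\Big(X\Big(\frac{V\log X}h\Big)^{1/2}+\frac Xh\Big).
\]
In the expansion of $c^2$ in characters, the principal character has a
positive coefficient. Since $\int g_A\geq|A|$, the proposition follows.
\end{proof}

The set $Z$ records the distances to $A$ in a certain range of scales. It
cannot be large for many disjoint ranges.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\theta_k=1500^{-k}\min(\theta_0,10^{-8})$ for $k\geq1$. We may assume
$\eta$ small. Let $K$ be the largest integer with $\theta_K\geq5\eta$, so
that $K\asymp\log(1/\eta)$. Let $X$ be large in terms of $\eta$, and
choose any numbers
\[
 h_k\in[X^{\theta_k},X^{2\theta_k}],\qquad1\leq k\leq K .
\]
If $A=E_\eta\cap[X,2X]$ is not empty, Proposition \ref{prop:key} applies
to it with each $h_k$. The corresponding sets $Z_1,\dots,Z_K$ lie in
$[X/2,3X]$, and they are disjoint because $2h_{k+1}^{180}\leq h_k^{1/4}$.
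So $K^{-1}\sum_k(|Z_k|/X)^{1/2}\ll K^{-1/2}$. Averaging over $k$ and using
the Cauchy--Schwarz inequality, we obtain unconditionally
\begin{equation}\label{eq:master}
 \frac{|E_\eta\cap[X,2X]|}X\ll K^{-1/4}
 \Big(1+\frac1K\sum_{k=1}^KV(X,h_k)\Big)^{1/2}.
\end{equation}
Under (V) we take $h_k=X^{\theta_k}$. The right-hand side is then
$O(K^{-1/4})$ for all large $X$, and we sum over dyadic intervals.
\end{proof}

Hypothesis (P) gives (V) on average, as we now check by the usual passage
from zeros to primes (compare \cite{gm}). Put
\[
 \overline V(X,\theta)=\frac1{\theta\log X}\int_{X^\theta}^{X^{2\theta}}V(X,h)\,\frac{dh}h .
\]

\begin{lemma}\label{lem:PV}
Assume {\rm(P)} and let $0<\theta\leq\min(\theta_0/5,1/12)$. Then
\[
 \int_U^{2U}\overline V(e^u,\theta)\,du\ll U\qquad(U\geq U_0(\theta)),
\]
with an implied constant independent of $\theta$.
\end{lemma}

\begin{proof}
By Fubini's theorem the integral is
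\[
 \ll\frac1{\theta U^2}\sum_\chi\iint\frac{|Y_\chi(x,h)|^2}h\,\frac{dx}x\,\frac{dh}h,
\]
taken over $U-1\leq\log x\leq2U+2$ and $x^{\theta/2}\leq h\leq x^{3\theta}$.
We substitute $h=x/T$. Then $U/2\leq\log T\leq3U$ and
$T^{1+\theta/2}\leq x\leq T^{1+4\theta}$. So it suffices to prove, for
$T\geq T_0(\theta)$, that
\begin{equation}\label{eq:goal}
 \int_{T^{1+\theta/2}}^{T^{1+4\theta}}\frac{|Y_\chi(x,x/T)|^2}x\,\frac{dx}x
 \ll\frac{\theta\log^2T}T .
\end{equation}

Let $\|\cdot\|$ be the norm of
$L^2([T^{1+\theta/2},2T^{1+4\theta}],dy/y)$. We have
\begin{equation}\label{eq:St}
 \|S_t\|^2\ll
 \begin{cases}
  \theta\,t\log^2T&\text{for }T\leq t\leq T\log^2T,\\
  t\log^3T&\text{for }T\leq t\leq T^2.
 \end{cases}
\end{equation}
In the first range the interval of integration lies in
$[t,t^{1+5\theta}]$, so we integrate \eqref{eq:F} over
$1\leq\alpha\leq1+5\theta$ and use (P). The second bound follows in the
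same way from $F_\chi(\alpha,t)\ll\log t$, which holds because there are
$O(\log t)$ ordinates in each unit interval.

For $2\leq y\leq T^2$ the explicit formula \cite[Ch.~12]{mvbook} reads
\[
 \psi(y,\chi)=\delta_\chi y-\sum_{|\gamma|\leq T^2}
 \frac{y^{1/2+i\gamma}}{\frac12+i\gamma}+O(\log^2T).
\]
The error term and a possible zero at $\frac12$ contribute $O(1/T)$ to
\eqref{eq:goal}. The negative ordinates are treated like the positive
ones, using $\bar\chi$. The contribution of $0<\gamma\leq T$ to
$x^{-1/2}Y_\chi(x,x/T)$ is $-\int_1^{1+1/T}s^{-1/2}S_T(xs)\,ds$, whose
norm in the range of \eqref{eq:goal} is at most $\|S_T\|/T$. For
$T<\gamma\leq T^2$ we treat $y=x$ and $y=x+x/T$ separately. Partial
summation and Minkowski's inequality bound the norm by a constant times
\[
 \frac{\|S_T\|}T+\frac{\|S_{T^2}\|}{T^2}+\int_T^{T^2}\|S_t\|\,\frac{dt}{t^2}.
\]
By \eqref{eq:St} all this is
$\ll T^{-1/2}\big(\theta^{1/2}\log T+(\log T)^{1/2}\big)$, which proves
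\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
In \eqref{eq:master} choose $h_k$ with
$V(X,h_k)\leq\overline V(X,\theta_k)$. Put $X=e^u$ and integrate over
$U\leq u\leq2U$. By Lemma \ref{lem:PV}, for $U$ large in terms of $\eta$,
\[
 \int_{E_\eta\cap[2e^U,\,e^{2U}]}\frac{dx}x
 \leq\int_U^{2U}e^{-u}\,\big|E_\eta\cap[e^u,2e^u]\big|\,du\ll K^{-1/4}U .
\]
Summing over dyadic values of $U$ completes the proof.
\end{proof}

\section{Conclusion}

Inequality \eqref{eq:master} holds with no hypothesis. It says that if a
race were tied on a set of positive upper density, the variance of the
primes in short intervals would exceed its conjectured size by an
unbounded factor. The rarity of ties thus follows from a statement about
pairs of zeros, whatever linear relations their ordinates may satisfy.

GRH alone does not seem to supply enough. Goldston's bound \cite{gol1} for
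the integral in (P) is $O(1)$ rather than $O(\theta)$. We need $\theta$ to
be small because each use of Proposition \ref{prop:key} takes up all the
scales from $h^{1/4}$ to $h^{180}$, and many such ranges are disjoint only
if $\log h/\log X$ becomes small. For the same reason the method stops at
leads of size $x^{o(1)}$. In particular it does not exclude an atom of the
Rubinstein--Sarnak distribution, which is a question about leads of size
$o(\sqrt x/\log x)$.

\begin{thebibliography}{99}

\bibitem{bat} G.~Bates, R.~Jesubalan, S.~Lee, J.~Lu and H.~Shim,
\emph{Ties in function field prime races}, arXiv:2603.21005 (2026).

\bibitem{dev} L.~Devin, \emph{Chebyshev's bias for analytic
$L$-functions}, Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020),
103--140.

\bibitem{dt} M.~Drmota and R.~F. Tichy, \emph{Sequences, discrepancies and
applications}, Lecture Notes in Math. 1651, Springer, 1997.

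\bibitem{dfi} W.~Duke, J.~Friedlander and H.~Iwaniec,
\emph{Representations by the determinant and mean values of
$L$-functions}, in: Sieve methods, exponential sums, and their
applications in number theory, Cambridge Univ. Press, 1997, 109--115.

\bibitem{fg} J.~B. Friedlander and D.~A. Goldston, \emph{Variance of
distribution of primes in residue classes}, Quart. J. Math. Oxford
\textbf{47} (1996), 313--336.

\bibitem{gal} P.~X. Gallagher, \emph{On the distribution of primes in
short intervals}, Mathematika \textbf{23} (1976), 4--9.

\bibitem{gol1} D.~A. Goldston, \emph{On the function $S(T)$ in the theory
of the Riemann zeta-function}, J. Number Theory \textbf{27} (1987),
149--177.

\bibitem{gol2} D.~A. Goldston, \emph{On the pair correlation conjecture
for zeros of the Riemann zeta-function}, J. Reine Angew. Math.
\textbf{385} (1988), 24--40.

\bibitem{gm} D.~A. Goldston and H.~L. Montgomery, \emph{Pair correlation
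of zeros and primes in short intervals}, in: Analytic number theory and
Diophantine problems, Progr. Math. 70, Birkh\"auser, 1987, 183--203.

\bibitem{gy1} D.~A. Goldston and C.~Y. Y{\i}ld{\i}r{\i}m, \emph{Primes in
short segments of arithmetic progressions}, Canad. J. Math. \textbf{50}
(1998), 563--580.

\bibitem{gy2} D.~A. Goldston and C.~Y. Y{\i}ld{\i}r{\i}m, \emph{Higher
correlations of divisor sums related to primes I: triple correlations},
Integers \textbf{3} (2003), A5.

\bibitem{hb} D.~R. Heath-Brown, \emph{The fourth power moment of the
Riemann zeta function}, Proc. London Math. Soc. \textbf{38} (1979),
385--422.

\bibitem{ik} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory},
Amer. Math. Soc., 2004.

\bibitem{kac} J.~Kaczorowski, \emph{On the distribution of primes (mod
$4$)}, Analysis \textbf{15} (1995), 159--171.

\bibitem{kt} S.~Knapowski and P.~Tur\'an, \emph{Comparative prime-number
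theory I}, Acta Math. Acad. Sci. Hungar. \textbf{13} (1962), 299--314.

\bibitem{kou} D.~Koukoulopoulos, \emph{Primes in short arithmetic
progressions}, Int. J. Number Theory \textbf{11} (2015), 1499--1521.

\bibitem{lit} J.~E. Littlewood, \emph{Sur la distribution des nombres
premiers}, C. R. Acad. Sci. Paris \textbf{158} (1914), 1869--1872.

\bibitem{mn} G.~Martin and N.~Ng, \emph{Inclusive prime number races},
Trans. Amer. Math. Soc. \textbf{373} (2020), 3561--3607.

\bibitem{mon} H.~L. Montgomery, \emph{The pair correlation of zeros of the
zeta function}, Proc. Sympos. Pure Math. \textbf{24} (1973), 181--193.

\bibitem{ms} H.~L. Montgomery and K.~Soundararajan, \emph{Primes in short
intervals}, Comm. Math. Phys. \textbf{252} (2004), 589--617.

\bibitem{mv} H.~L. Montgomery and R.~C. Vaughan, \emph{On the distribution
of reduced residues}, Ann. of Math. \textbf{123} (1986), 311--333.

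\bibitem{mvbook} H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative
number theory I: classical theory}, Cambridge Univ. Press, 2007.

\bibitem{rs} M.~Rubinstein and P.~Sarnak, \emph{Chebyshev's bias},
Experiment. Math. \textbf{3} (1994), 173--197.

\bibitem{sel} A.~Selberg, \emph{On the normal density of primes in small
intervals, and the difference between consecutive primes}, Arch. Math.
Naturvid. \textbf{47} (1943), 87--105.

\end{thebibliography}

\end{document}
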